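\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{Lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyp}[theo]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\skp}[2]{\langle #1,#2\rangle}

\title[Weyl asymptotics at arbitrary energies]{Weyl Asymptotics at Arbitrary Energies for Pseudodifferential Operators in a Discrete Setting}
\author{Claude}
\date{Autonomous unpublished manuscript}

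\begin{document}

\begin{abstract}
We prove that, in a confined range of energies, every eigenvalue of a self-adjoint semiclassical difference operator on $\ell^2(\eps\Z^d)$ lies within $O(\eps)$ of the corresponding value of the increasing rearrangement of its principal symbol. Nothing is assumed about critical points. This gives the optimal remainder in Weyl's law at every energy, and a necessary and sufficient condition for the remainder $O(\eps^{1-d})$. For Toeplitz quantisations the estimate extends to continuous symbols, with an error given by the second modulus of smoothness. When periodic orbits have measure zero, we also characterise the energies at which two-term asymptotics hold. All results are valid on $L^2(\R^d)$ as well.
\end{abstract}

\maketitle

\section{Introduction and main results}

Weyl's law compares the number of eigenvalues below an energy $E$ with the volume of the part of phase space where the classical Hamiltonian is at most $E$. Its sharp form, in which the relative error is of the order of the semiclassical parameter, is usually proved when $E$ is a non-critical value of the Hamiltonian. Klein, Rei\ss{} and Rosenberger \cite{KRR} established this form for the difference operators
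\begin{equation}\label{eq:Op}
(\Op a)u(x)=\frac1{(2\pi)^d}\sum_{y\in\eps\Z^d}\int_{\T^d}e^{i(x-y)\xi/\eps}\,a\Bigl(\frac{x+y}2,\xi;\eps\Bigr)u(y)\,d\xi
\end{equation}
on $\ell^2(\eps\Z^d)$, where $\T^d=\R^d/2\pi\Z^d$. (Their phase has the opposite sign, which amounts to a complex conjugation.) At critical values they obtain the leading term with an unquantified error. The purpose of this paper is to determine the remainder at all energies.

We treat two cases together. In the \emph{discrete case} the phase space is $M=\R^d\times\T^d$ and $\Op a$ is given by \eqref{eq:Op}. In the \emph{continuous case} $M=\R^{2d}$ and $\Op a$ is the usual semiclassical Weyl quantisation on $L^2(\R^d)$. An order function is a map $m:M\to[1,\infty)$ with $m(z)\le C(1+\dist(z,w))^Cm(w)$. We write $a\in S(m)$ if $|\partial^\alpha a|\le C_\alpha m$ for all $\alpha$, uniformly for small $\eps$. In the discrete case the following is \cite[Hypothesis 1.1]{KRR}, with $E_0=\sup J$.

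\begin{hyp}\label{hyp}
The symbol $a\in S(m)$ is real, and
\begin{enumerate}
\item $|a+i|\ge cm$ for some $c>0$;
\item $\inf\{a(z;\eps):z\notin K_0,\ \eps\text{ small}\}>E_0$ for a compact set $K_0\subset M$ and a number $E_0$;
\item $a\sim\sum_{j\ge0}\eps^ja_j$ in $S(m)$.
\end{enumerate}
\end{hyp}

For small $\eps$ the operator $\Op a$ is essentially self-adjoint on rapidly decreasing (smooth) functions; see \cite[Section 2.2]{KRR} and \cite[Chapter 8]{DS}. Let $P_\eps$ be its closure, and put
\begin{gather*}
\N(E)=\operatorname{rank}\one_{(-\infty,E]}(P_\eps),\qquad V(E)=\vol\{a_0\le E\},\\
W_E(s)=\vol\{|a_0-E|\le s\},\qquad a_0^*(v)=\inf\{E:V(E)\ge v\}.
\end{gather*}
Thus $a_0^*$ is the increasing rearrangement of $a_0$. Our main result is the following.

\begin{theo}\label{theo:main}
Assume Hypothesis \ref{hyp}. There is $C>0$ such that for all sufficiently small $\eps$ and all $E\le E_0$
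\begin{equation}\label{eq:main}
V(E-C\eps)\le(2\pi\eps)^d\N(E)\le V(E+C\eps).
\end{equation}
Consequently, the eigenvalues $\lambda_1\le\lambda_2\le\dots$ of $P_\eps$ in $(-\infty,E_0]$ all satisfy
\begin{equation}\label{eq:eig}
\bigl|\lambda_j-a_0^*\bigl((2\pi\eps)^dj\bigr)\bigr|\le C\eps .
\end{equation}
\end{theo}

There is no additive error in \eqref{eq:main}, and the critical set of $a_0$ may be arbitrary.

\begin{cor}\label{cor}
Assume Hypothesis \ref{hyp}, and let $\eps$ be small.
\begin{enumerate}
\item For $\alpha<\beta\le E_0$, the number $\N([\alpha,\beta])$ of eigenvalues in $[\alpha,\beta]$ satisfies
\[
\bigl|(2\pi\eps)^d\N([\alpha,\beta])-\vol a_0^{-1}([\alpha,\beta])\bigr|\le W_\alpha(2C\eps)+W_\beta(C\eps).
\]
\item Let $E<E_0$. The sharp law $(2\pi\eps)^d\N(E)=V(E)+O(\eps)$ holds for every symbol that satisfies Hypothesis \ref{hyp} and has leading term $a_0$ if and only if $W_E(s)=O(s)$ as $s\downarrow0$.
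\end{enumerate}
\end{cor}

At a non-critical value one has $W_E(s)=O(s)$, so part (1) contains \cite[Theorem 1.2]{KRR}. The proof of (2) shows that the shell volume is the correct size of the remainder for every $a_0$ and $E$.

Theorem \ref{theo:main} comes from an inequality that requires no smoothness. For $z=(x_0,\xi_0)\in M$ let
\[
\psi^\eps_z(x)=c_\eps(\pi\eps)^{-d/4}e^{-|x-x_0|^2/2\eps+i\xi_0x/\eps},
\]
where $c_\eps=\eps^{d/2}$ in the discrete case and $c_\eps=1$ in the continuous case. For bounded real $b$ on $M$, the Toeplitz (anti-Wick) operator is
\[
T_b^\eps u=(2\pi\eps)^{-d}\int_Mb(z)\skp{\psi^\eps_z}{u}\psi_z^\eps\,dz .
\]
Inner products are linear in the second argument. Put $\N^\eps_b(E)=\operatorname{rank}\one_{(-\infty,E]}(T_b^\eps)$ and $V_b(E)=\vol\{b\le E\}$, and let
\[
\omega_2(b,s)=\sup_{z,\ |y|\le s}|b(z+y)-2b(z)+b(z-y)| .
\]

\begin{theo}\label{theo:rough}
There are $C_d,\eps_d>0$, depending only on $d$, with the following property. Let $b$ be real, bounded and continuous, let $\eps\le\eps_d$, and set
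\[
\eta=C_d\,\omega_2(b,\sqrt\eps)\quad\text{(continuous case)},\qquad
\eta=C_d\bigl(\omega_2(b,\sqrt\eps)+\eps\|b\|_\infty\bigr)\quad\text{(discrete case)}.
\]
Whenever $V_b(E+\eta)<\infty$, one has
\[
V_b(E-\eta)\le(2\pi\eps)^d\N_b^\eps(E)\le V_b(E+\eta).
\]
\end{theo}

In particular $\eta=O(\eps)$ if $\nabla b$ is Lipschitz, and $\eta=O(\eps^{s/2})$ for H\"older symbols of order $s\in(0,2)$. All these exponents are optimal (Section \ref{sec:opt}).

Finally we identify the term of order $\eps$. Let $\Sigma=\{a_0=E,\ \nabla a_0\ne0\}$ be the regular part of the level set, with Liouville measure $d\nu=dS/|\nabla a_0|$.

\begin{theo}\label{theo:two}
Assume Hypothesis \ref{hyp} and let $E<E_0$. Suppose that the points of $\Sigma$ which are periodic under the Hamiltonian flow of $a_0$ on $M$ form a $\nu$-null set. Then the following are equivalent.
\begin{enumerate}
\item $V$ is differentiable at $E$, and $V'(E)=\nu(\Sigma)$.
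\item $\nu(\Sigma)<\infty$, and for every symbol that satisfies Hypothesis \ref{hyp} and has leading term $a_0$,
\begin{equation}\label{eq:two}
(2\pi\eps)^d\N(E)=V(E)-\eps\int_\Sigma a_1\,d\nu+o(\eps).
\end{equation}
\end{enumerate}
Condition \textup{(1)} holds if the Hessian of $a_0$ has rank at least $3$ at every critical point in $a_0^{-1}(E)$. In particular it holds at non-critical values, and at all $E<E_0$ if $a_0$ is a Morse function and $d\ge2$.
\end{theo}

We now place these results in the literature. The sharp law at non-critical energies is due to H\"ormander \cite{Hor} in the high energy limit, and to Chazarain \cite{Cha} and Helffer and Robert \cite{HR} in the semiclassical limit. Two-term asymptotics under an aperiodicity condition go back to Duistermaat and Guillemin \cite{DG} and Petkov and Robert \cite{PR}. The influence of closed orbits on difference operators is listed as an open problem in \cite{KRR}.

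At critical energies, Ivrii's rescaling method \cite{Ivr} gives sharp remainders under additional conditions, for instance on the Hessian. The best general estimate we know of is due to Zielinski \cite{Zie1,Zie2}. For elliptic differential operators on $\R^d$, $d\ge3$, with $C^{2+r}$ coefficients, he bounds $|(2\pi\eps)^d\N(E)-V(E)|$ by
\[
C_\kappa\Bigl(\eps+\sup_{|E'-E|\le\eps^{1-\kappa}}W_{E'}(\eps)\Bigr)\qquad\text{for every }\kappa>0 .
\]
For smooth symbols, Theorem \ref{theo:main} removes the loss $\eps^{-\kappa}$, the term $\eps$ and the restriction on $d$. It also replaces the constant multiple of a shell volume by the two inequalities \eqref{eq:main}, which is what locates the individual eigenvalues. Sharp laws for differential operators with rough coefficients are surveyed in \cite{Mik}; the roughness there is in $x$ only. Uniform convergence of eigenvalues to the rearranged symbol, without a rate, was proved for Toeplitz-like matrices by Bogoya, B\"ottcher and Maximenko \cite{BBM}, and for semiclassical Toeplitz operators by Camper and Guan \cite[Theorem 1.4]{CG}. Theorem \ref{theo:rough} gives the optimal rate for Gaussian coherent states.

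Our starting point is that the spectral measure of a coherent state is nearly Gaussian. For smooth symbols at regular values this is a theorem of Zelditch and Zhou \cite{ZZ1}; see \cite{ZZ2} for a two-term refinement. We need a version with decaying tails and an explicit dependence on the gradient, so that it can be integrated up to the critical set. To get it we propagate wave packets in the manner of Tataru \cite{Tat}, and use the smoothing arguments of Esseen \cite{Ess} and H\"ormander \cite{Hor}. A deformation of the symbol then removes the additive error.

The paper is organised as follows. Section \ref{sec:coh} reduces $P_\eps$ to a Toeplitz operator. Section \ref{sec:trace} contains the local estimates and a Weyl law with an additive remainder. Theorems \ref{theo:main} and \ref{theo:rough} are proved in Section \ref{sec:main}, and Theorem \ref{theo:two} in Section \ref{sec:two}. The appendix contains a Tauberian lemma.

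\section{Coherent states and functional calculus}\label{sec:coh}

\subsection{Coherent states on the unit scale}

Write $\jap y=1+|y|$ and $\bar dw=(2\pi)^{-d}dw$. For $z=(x_0,\xi_0)\in\R^{2d}$ let $\phi_z(x)=\pi^{-d/4}e^{-|x-x_0|^2/2+i\xi_0x}$. For polynomially bounded $b$ and Schwartz functions $v$, set
\[
\tilde T_bv=\int_{\R^{2d}}b(w)\skp{\phi_w}v\phi_w\,\bar dw .
\]
We use the standard facts \cite{Fol}
\begin{equation}\label{eq:basic}
|\skp{\phi_w}{\phi_z}|=e^{-|w-z|^2/4},\qquad \tilde T_\ell=\ell(x,-i\nabla)\quad\text{for affine }\ell .
\end{equation}

In the discrete case put $\delta=\sqrt\eps$ and $\Gamma=\{0\}\times(2\pi/\delta)\Z^d$, and let $rv=\delta^{d/2}v|_{\delta\Z^d}\in\ell^2(\delta\Z^d)$. In the continuous case put $\delta=0$, $\Gamma=\{0\}$ and $rv=v$. Let $M_\delta=\R^{2d}/\Gamma$ and $|z|_\delta=\dist(z,\Gamma)$. Functions on $M_\delta$ are identified with $\Gamma$-periodic functions on $\R^{2d}$. The vector $\psi_z=r\phi_z$ depends only on the class of $z$ in $M_\delta$, and we define
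\[
T_bu=\int_{M_\delta}b(w)\skp{\psi_w}u\psi_w\,\bar dw,\qquad \N_b(E)=\operatorname{rank}\one_{(-\infty,E]}(T_b).
\]
Dilation by $\sqrt\eps$ makes $T^\eps_b$ unitarily equivalent to $T_{b(\sqrt\eps\,\cdot)}$, and multiplies phase space volumes by $\eps^{-d}$.

Integrating first in the momentum variable gives $T_1=I$. Hence $b\le c+s$ implies $T_b\le T_c+s$, and by the min-max principle $\N_c(E)\le\N_b(E+s)$. Poisson summation gives the first of the identities
\begin{equation}\label{eq:poisson}
\skp{\psi_w}{rv}=\sum_{\gamma\in\Gamma}\skp{\phi_{w+\gamma}}v,\qquad T_b\,rv=r\,\tilde T_bv,
\end{equation}
and the second follows by unfolding the integral. In particular $n(z):=\|\psi_z\|^2=1+O(\delta^N)$ for every $N$. In the discrete case $n$ depends only on $x_0$, is $\delta\Z^d$-periodic and has mean $1$. We take $\delta$ so small that $\frac12\le n\le2$.

We call a bounded real $C^1$ function $b$ on $M_\delta$ \emph{admissible} if $\nabla b$ is $1$-Lipschitz and $\delta|\nabla b|\le1$. For such $b$,
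\begin{equation}\label{eq:taylor}
q_z(y):=b(z+y)-b(z)-\nabla b(z)\cdot y\quad\text{satisfies}\quad|q_z(y)|\le|y|^2/2 .
\end{equation}
We shall combine this with the elementary estimate
\begin{equation}\label{eq:slab}
\vol\{y\in\R^{2d}:|y|<c_1\rho,\ |p\cdot y|\le c_2\rho^2\}\asymp\frac{\rho^{2d+1}}{\rho+|p|}\qquad(p\in\R^{2d},\ \rho>0),
\end{equation}
in which the implied constants depend only on $d,c_1,c_2$.

\subsection{Functional calculus}

Let $G(y)=\pi^{-d}e^{-|y|^2}$ and $G_\eps=\eps^{-d}G(\cdot/\sqrt\eps)$. In both cases
\begin{equation}\label{eq:wick}
T_b^\eps=\Op(G_\eps*b).
\end{equation}
Indeed, compare the kernels, using $|x-x_0|^2+|y-x_0|^2=2|\frac{x+y}2-x_0|^2+\frac12|x-y|^2$. The first term produces the convolution in the position variable. The factor $e^{-|x-y|^2/4\eps}$ is the Fourier multiplier of the convolution in the momentum variable.

\begin{Lem}\label{lem:red}
Assume Hypothesis \ref{hyp}. There are $E_1>E_0$, $C>0$ and real $\eps$-independent $b_0,b_1\in S(1)$ with the following properties. The set $\{b_0\le E_1\}$ is compact and equals $\{a_0\le E_1\}$. On this set $b_0=a_0$ and $b_1=a_1-\frac14\Delta a_0$. For small $\eps$ and all $E\le E_1$,
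\[
\N^\eps_{b_0+\eps b_1}(E-C\eps^2)\le\N(E)\le\N^\eps_{b_0+\eps b_1}(E+C\eps^2).
\]
\end{Lem}

\begin{proof}
We use the following results from \cite[Propositions 2.2, A.3, A.4, Theorem 2.6, Corollary 2.7]{KRR} and \cite[Chapters 7, 8]{DS}. Composition multiplies order functions, and its symbol is the product of the symbols up to a term of order $\eps$. Symbols in $S(1)$ give uniformly bounded operators. If $s\in S(m)$ and $|s|\ge cm$, then $\Op s$ has an inverse with symbol in $S(1/m)$ for small $\eps$. Finally, for $f\in C_0^\infty(\R)$,
\begin{equation}\label{eq:fc}
\bigl\|f(P_\eps)-\Op\bigl(f(a_0)+\eps f'(a_0)a_1\bigr)\bigr\|=O(\eps^2).
\end{equation}

The symbol $a$ is bounded below, so $a+\Lambda\ge cm$ for some $\Lambda$ and $c>0$. With $A=\Op(\sqrt{a+\Lambda})$ we obtain $\Op(a+\Lambda)=A(1+\eps B)A$, where $B$ is uniformly bounded. Hence $P_\eps\ge-\Lambda$ for small $\eps$.

Choose $E_0<E_1<E_2<\inf_{M\setminus K_0}a_0$. Choose a real $f\in C_0^\infty(\R)$ with $f(\lambda)=\lambda-E_2$ on $[-\Lambda,E_1]$, $f>E_1-E_2$ on $(E_1,\infty)$, and $f=0$ on $[E_2,\infty)$. Then $P_\eps$ and $E_2+f(P_\eps)$ have the same counting function on $(-\infty,E_1]$. Put
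\[
b_0=E_2+f(a_0),\qquad b_1=f'(a_0)a_1-\tfrac14\Delta b_0 .
\]
For $b\in S(1)$ we have $G_\eps*b-b-\frac\eps4\Delta b\in\eps^2S(1)$. So \eqref{eq:wick} and \eqref{eq:fc} give $\|E_2+f(P_\eps)-T^\eps_{b_0+\eps b_1}\|=O(\eps^2)$, and the min-max principle finishes the proof.
\end{proof}

\section{Trace estimates}\label{sec:trace}

In this section $b$ is admissible. Constants depend only on $d$ and on the indicated parameters; in particular they do not depend on $b$ or $\delta$. We write $U(t)=e^{-itT_b}$. The Hamiltonian flow $\Phi_t$ of $b$ commutes with translations by $\Gamma$ and is $e^{|t|}$-Lipschitz.

\subsection{Approximation of the time evolution}

\begin{Lem}\label{lem:prop}
For $|t|\le t_0$ and every $N$,
\[
|\skp{\psi_w}{U(t)\psi_z}|\le C_{N,t_0}(1+|w-\Phi_tz|_\delta)^{-N}.
\]
\end{Lem}

\begin{proof}
We treat $t\ge0$; negative times are analogous. Let $z(t)=\Phi_tz=(x(t),\xi(t))$, and let $\ell_z$ be the affine Taylor polynomial of $b$ at $z$. Define a real phase by $\vartheta(0)=0$ and $\dot\vartheta=x(t)\cdot\nabla_xb(z(t))-b(z(t))$. Differentiation and \eqref{eq:basic} give
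\[
i\partial_t\bigl(e^{i\vartheta}\phi_{z(t)}\bigr)=\tilde T_{\ell_{z(t)}}e^{i\vartheta}\phi_{z(t)} .
\]
By \eqref{eq:poisson} and Duhamel's formula,
\[
U(t)\psi_z=e^{i\vartheta(t)}\psi_{z(t)}-i\int_0^te^{i\vartheta(s)}\int_{\R^{2d}}q_{z(s)}(y)\skp{\phi_{z(s)+y}}{\phi_{z(s)}}\,U(t-s)\psi_{z(s)+y}\,\bar dy\,ds .
\]
For $\Lambda\ge1$ let
\[
p(t)=\sup_{w,z}\,\min(1+|w-\Phi_tz|_\delta,\Lambda)^N\,|\skp{\psi_w}{U(t)\psi_z}|\le2\Lambda^N .
\]
We have $|w-\Phi_tz|_\delta\le|w-\Phi_{t-s}(z(s)+y)|_\delta+e^{t_0}|y|$. Together with \eqref{eq:basic}--\eqref{eq:taylor} this yields $p(t)\le C+C\int_0^tp(s)\,ds$, with $C$ independent of $\Lambda$. Apply Gronwall's lemma and let $\Lambda\to\infty$.
\end{proof}

Now fix $z$ with $R:=|\nabla b(z)|\ge1$. The function
\[
f_z(\tau)=n(z)^{-1}\skp{\psi_z}{e^{-i\tau(T_b-b(z))/R}\psi_z}
\]
is the Fourier transform of the centred and rescaled spectral measure of $\psi_z$.

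\begin{Lem}\label{lem:char}
For $|\tau|\le R/2$ and all $k,N$,
\[
\bigl|\partial_\tau^k\bigl(f_z(\tau)-e^{-\tau^2/4}\bigr)\bigr|\le C_{k,N}R^{-1}\jap\tau^{-N}.
\]
\end{Lem}

\begin{proof}
We may assume $b(z)=0$ and $\tau\ge0$. Put $X=\tilde T_{\ell_z}/R$ and $Q=\tilde T_{b-\ell_z}$, so that $\tilde T_b/R=X+Q/R$. Let
\[
u(\tau)=U(\tau/R)\psi_z,\qquad u_0(\tau)=e^{-i\tau X}\phi_z .
\]
Then $u_0(\tau)$ is a unimodular multiple of $\phi_{z+\tau\mathbf e}$, where $\mathbf e$ is the unit vector along the Hamiltonian field at $z$. Moreover $\skp{\phi_z}{u_0(\tau)}=e^{-\tau^2/4}$. Duhamel's formula reads
\begin{equation}\label{eq:duh}
u(\tau)-ru_0(\tau)=-\frac iR\int_0^\tau U\Bigl(\frac{\tau-s}R\Bigr)\,rQu_0(s)\,ds .
\end{equation}

Call $v$ a \emph{packet} if $|\skp{\phi_w}v|\le C_N\jap{w-z}^{-N}$ for all $w,N$, with constants independent of $b,z,\delta$. By \eqref{eq:basic} and \eqref{eq:taylor}, $X$ and $Q$ map packets to packets. We claim that every packet satisfies
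\begin{equation}\label{eq:packet}
|\skp{rv}{u(\tau)}-\skp v{u_0(\tau)}|\le C_NR^{-1}\jap\tau^{-N}\qquad(0\le\tau\le R/2).
\end{equation}

Write $rv=\int\skp{\phi_w}v\psi_w\,\bar dw$. The vector $rQu_0(s)$ is a superposition of the $\psi_{z+s\mathbf e+y}$, with coefficients bounded by $(s+|y|)^2e^{-|y|^2/4}$. Lemma \ref{lem:prop} and the Lipschitz bound for the flow therefore give
\begin{equation}\label{eq:int}
\Bigl|\Bigl\langle rv,U\Bigl(\frac{\tau-s}R\Bigr)rQu_0(s)\Bigr\rangle\Bigr|\le C_N\jap s^2(1+|y(\tau)-z|_\delta)^{-N},
\end{equation}
where $y(\sigma)=\Phi_{(\sigma-s)/R}(z+s\mathbf e)$. This curve satisfies $|\dot y-\mathbf e|\le|y-z|/R$. By Gronwall's lemma,
\[
|y(\tau)-z-\tau\mathbf e|\le e^{\tau/R}\tau^2/(2R)\le\tau/2 .
\]
Thus $\tau/2\le|y(\tau)-z|\le R$. Since $\delta R\le1$, we get $|y(\tau)-z|_\delta=|y(\tau)-z|\ge\tau/2$. Now \eqref{eq:duh} and \eqref{eq:int} bound $|\skp{rv}{u(\tau)-ru_0(\tau)}|$ by $C_NR^{-1}\jap\tau^{-N}$. By \eqref{eq:poisson},
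\[
|\skp{rv}{ru_0(\tau)}-\skp v{u_0(\tau)}|\le\sum_{\gamma\ne0}|\skp{\phi_{z+\tau\mathbf e+\gamma}}v|\le C_N\delta^{N+1}\le C_NR^{-N-1}.
\]
This proves \eqref{eq:packet}. Note also that $|\skp v{u_0(\tau)}|\le C_N\jap\tau^{-N}$.

Finally, $(X+Q/R)^k\phi_z=X^k\phi_z+v_k/R$, where $X^k\phi_z$ and $v_k$ are packets, and
\[
n(z)(i\partial_\tau)^kf_z=\skp{rX^k\phi_z+rv_k/R}{u(\tau)},\qquad(i\partial_\tau)^ke^{-\tau^2/4}=\skp{X^k\phi_z}{u_0(\tau)} .
\]
The lemma follows from \eqref{eq:packet} and $|n(z)-1|\le C/R$.
\end{proof}

\subsection{Spectral measures of coherent states}

We compare the two distribution functions
\[
F(z,E)=n(z)^{-1}\|\one_{(-\infty,E]}(T_b)\psi_z\|^2,\qquad F^\cl(z,E)=\int G(y)\,\one\{b(z+y)\le E\}\,dy .
\]
Let $\G(x)=\pi^{-1/2}\int_{-\infty}^xe^{-s^2}ds$.

\begin{Lem}\label{lem:BE}
If $R=|\nabla b(z)|\ge1$, then for all $x\in\R$
\[
|F(z,b(z)+Rx)-\G(x)|+|F^\cl(z,b(z)+Rx)-\G(x)|\le C_NR^{-1}\jap x^{-N}.
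\]
\end{Lem}

\begin{proof}
For $F$, combine Lemma \ref{lem:char} with Lemma \ref{lem:taub}. For $F^\cl$, let $y_1$ be the coordinate along $\nabla b(z)$. Then
\begin{equation}\label{eq:cl}
F^\cl(z,b(z)+Rx)-\G(x)=\int G(y)\bigl(\one\{y_1+q_z(y)/R\le x\}-\one\{y_1\le x\}\bigr)dy .
\end{equation}
The integrand vanishes unless $|y_1-x|\le|y|^2/(2R)$. So the annulus $j-1\le|y|<j$ contributes at most $CR^{-1}j^{2d+1}e^{-(j-1)^2}$, and contributes nothing unless $|x|\le j+j^2$. Sum over $j\ge1$.
\end{proof}

Where the gradient is small we use an estimate of Agmon type. We first record a consequence of \eqref{eq:taylor}, obtained by moving along the line through $z$ in the direction $\pm\nabla b(z)$:
\begin{equation}\label{eq:zero}
|b(z)-E|\le R^2/2,\quad R=|\nabla b(z)|>0\quad\Longrightarrow\quad\dist(z,\{b=E\})\le2|b(z)-E|/R .
\end{equation}

\begin{Lem}\label{lem:agmon}
There are $C_0,C$ such that, with $Z=\{|b-E|\le C_0\}$,
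\[
|F(z,E)-\one\{b(z)\le E\}|+|F^\cl(z,E)-\one\{b(z)\le E\}|\le Ce^{-\dist(z,Z)} .
\]
\end{Lem}

\begin{proof}
Take $E=0$. The bound for $F^\cl$ holds because $b$ has constant sign on the open ball of radius $\dist(z,Z)$ about $z$.

Let $\Pi=\one_{(-\infty,0]}(T_b)$, $p(z)=\|\Pi\psi_z\|$ and $\sigma=1+|\nabla b|$. If $b(z)>0$, the spectral theorem and \eqref{eq:basic}--\eqref{eq:taylor} give
\[
b(z)p(z)\le\|\Pi(T_b-b(z))\psi_z\|\le\sigma(z)\int\jap y^2e^{-|y|^2/4}p(z+y)\,\bar dy .
\]
Put $C_1=1+2\int\jap y^2e^{|y|-|y|^2/4}\,\bar dy$ and $\Omega_+=\{b\le C_1\sigma\}$. Let $g=\exp\min(\dist(\cdot,\Omega_+),\Lambda)$. Outside $\Omega_+$ the last inequality yields $gp\le\frac12\sup(gp)$. On $\Omega_+$ we have $gp\le\sqrt2$. Since $gp$ is bounded, $\sup(gp)\le\sqrt2$. Letting $\Lambda\to\infty$ gives $p(z)\le\sqrt2e^{-\dist(z,\Omega_+)}$.

If $b(z)>0$, every segment from $z$ to $\Omega_+$ meets $\Omega=\{|b|\le C_1\sigma\}$. Hence $F(z,0)\le Ce^{-\dist(z,\Omega)}$. The same argument, applied to $I-\Pi$ and $-b$, bounds $1-F(z,0)$ when $b(z)<0$.

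Take $C_0=C_1(1+4C_1)$. A point of $\Omega$ with $|\nabla b|\le4C_1$ lies in $Z$. Every other point of $\Omega$ lies within $4C_1$ of $\{b=0\}$, by \eqref{eq:zero}. Thus $\dist(z,Z)\le\dist(z,\Omega)+4C_1$.
\end{proof}

The two lemmas combine into a bound in which the gradient no longer appears. Put $C_2=C_0+2+\sqrt d$.

\begin{prop}\label{prop:local}
For all $z$, $E$ and $N$,
\[
|F(z,E)-F^\cl(z,E)|\le C_N\int_{\R^{2d}}\one\{|b(w)-E|\le C_2\}\,\jap{z-w}^{-N}dw .
\]
\end{prop}

\begin{proof}
Take $E=0$. If $Z$ is empty, the left side vanishes by Lemma \ref{lem:agmon}. Otherwise let $D=\dist(z,Z)$ and $R=|\nabla b(z)|$. We first show that for every $N$
\begin{equation}\label{eq:RD}
|F(z,0)-F^\cl(z,0)|\le C_N\jap R^{-1}\jap D^{-N}.
\end{equation}
Fix a large constant $C_3$. If $R\le C_3\jap D$, then \eqref{eq:RD} follows from Lemma \ref{lem:agmon}. If $R>C_3\jap D$, then $|b(z)|\le C_0+RD+D^2/2\le R^2/2$. So $D\le2|b(z)|/R$ by \eqref{eq:zero}, and we apply Lemma \ref{lem:BE} with $x=-b(z)/R$.

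Let $w_0\in Z$ be a point nearest to $z$. The slab $\{w_0+y:|y|<1,\ |\nabla b(w_0)\cdot y|\le1\}$ lies in $\{|b|\le C_2\}$. By \eqref{eq:slab} its volume is at least $c/(1+R+D)$. Hence the integral in the statement is at least $c_N\jap R^{-1}\jap D^{-N-1}$. Use \eqref{eq:RD} with $N+1$ in place of $N$.
\end{proof}

\subsection{Weyl asymptotics with an additive remainder}

\begin{prop}\label{prop:add}
If $V_b(E+C_2)<\infty$, then
\begin{equation}\label{eq:trace}
(2\pi)^d\N_b(E)=V_b(E)+\int_{M_\delta}n(z)(F-F^\cl)(z,E)\,dz+O\bigl(\delta\vol\{|b-E|\le C_2\}\bigr)
\end{equation}
and
\begin{equation}\label{eq:add}
|(2\pi)^d\N_b(E)-V_b(E)|\le C_4\vol\{|b-E|\le C_2\}.
\end{equation}
Here volumes are taken in $M_\delta$.
\end{prop}

\begin{proof}
Since $T_1=I$, we have $(2\pi)^d\N_b(E)=\int_{M_\delta}nF\,dz$. By Fubini's theorem,
\[
\int_{M_\delta}nF^\cl\,dz=V_b(E)+\int_{\{b\le E\}}(G*n-1)\,dz .
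\]
The last integral vanishes in the continuous case. In the discrete case, fix the momentum and tile $\R^d$ by cubes of side $\delta$. The function $G*n-1$ is $O(\delta)$ and has integral zero on each cube. So only cubes that meet $\{b=E\}$ contribute. On these $|b-E|\le\sqrt d$, because $\delta|\nabla b|\le1$. This proves \eqref{eq:trace}. Integrating Proposition \ref{prop:local} with $N=2d+1$ gives \eqref{eq:add}.
\end{proof}

\section{Proof of Theorems \ref{theo:main} and \ref{theo:rough}}\label{sec:main}

\subsection{Reduction to Proposition \ref{prop:sand}}

\begin{prop}\label{prop:sand}
There are $L,\delta_d>0$, depending only on $d$, with the following property. If $\delta\le\delta_d$, the function $2b$ is admissible, and $V_b(E+4L)<\infty$, then
\[
V_b(E-4L)\le(2\pi)^d\N_b(E)\le V_b(E+4L).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{theo:rough}]
Put $\omega=\omega_2(b,\sqrt\eps)$. If $\omega=0$, then $b$ is affine, hence constant, and the assertion is trivial. Otherwise let $b^\sharp$ be the convolution of $b$ with an even mollifier at scale $\sqrt\eps$. The mollifier is even with integral $1$, and its second derivatives are even with integral $0$. So $b^\sharp-b$ and $\partial_i\partial_jb^\sharp$ are integrals of second differences of $b$, and
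\[
\|b-b^\sharp\|_\infty\le\omega,\qquad\|\nabla^2b^\sharp\|_\infty\le C\omega/\eps,\qquad\|\nabla b^\sharp\|_\infty\le2\|b\|_\infty+C\omega/\eps .
\]
The last bound follows from the second by Taylor's formula. Put $A=C\omega/\eps$ in the continuous case and $A=C\omega/\eps+2\|b\|_\infty$ in the discrete case. Then $z\mapsto b^\sharp(\sqrt\eps z)/(A\eps)$ is admissible. Proposition \ref{prop:sand}, applied to half of this function, gives the assertion for $b^\sharp$ with $\eta=8LA\eps$. Replacing $b^\sharp$ by $b$ shifts the energy by at most $\omega$, both in the counting function and in the volume.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Take $b_0,b_1$ from Lemma \ref{lem:red}. We have $\|T^\eps_{\eps b_1}\|=O(\eps)$ and $\omega_2(b_0,\sqrt\eps)=O(\eps)$. Moreover $V_{b_0}=V<\infty$ on $(-\infty,E_1]$. Theorem \ref{theo:rough} for $b_0$ now gives \eqref{eq:main}.

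Let $v=(2\pi\eps)^dj$. Since $\N(\lambda_j)\ge j$, we have $V(\lambda_j+C\eps)\ge v$. For $E<\lambda_j$ we have $V(E-C\eps)<v$. These two facts give \eqref{eq:eig}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:sand}}

Shifting the energy in \eqref{eq:add} is not enough, because the shell at the new energy may be much larger than all the shells beyond it. We therefore deform the symbol so that this cannot happen.

Take $E=0$. Let $L\ge C_2$ be a constant to be chosen, put $\rho=\sqrt L$, and assume $2\delta\rho\le1$. We treat both inequalities at once by setting
\[
\beta=\pm b,\qquad K=\{\beta\ge3L\}.
\]
For $\kappa\ge4$, mollify the indicator function of $\{\dist(\cdot,K)\ge\kappa\rho/2\}$ at scale $\kappa\rho/4$. This gives $\theta:M_\delta\to[0,1]$ with
\[
\theta=0\ \text{ where }\dist(\cdot,K)\le\rho,\qquad\theta=1\ \text{ where }\dist(\cdot,K)\ge\kappa\rho,
\]
and $\|\nabla^j\theta\|_\infty\le C(\kappa\rho)^{-j}$ for $j=1,2$. Fix $\kappa$, depending only on $d$, so that $4L\|\nabla^2\theta\|_\infty\le\frac12$ and $4L\|\nabla\theta\|_\infty\le\rho$. Then
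\[
\tilde\beta=\beta-4L\theta,\qquad\tilde b=\pm\tilde\beta
\]
are admissible. Define
\[
A=\{-L\le\tilde\beta\le2L\},\qquad B=\{\tilde\beta>2L\}\cap\{\beta<4L\}.
\]
For either sign $B\subset\{b\le4L\}$, so $\vol B<\infty$. We claim that
\begin{equation}\label{eq:AB}
\vol A\le C_5\vol B,\qquad\text{with $C_5$ independent of $L$.}
\end{equation}

On $K$ we have $\tilde\beta=\beta\ge3L$. Hence $-L\le\beta<3L$ on $A$. Also $\theta<1$ on $A$, since otherwise $\tilde\beta<-L$. So each point of $A$ is within $\kappa\rho$ of $K$, and therefore within $\kappa\rho$ of $Y=\{\beta=3L\}$. Choose a maximal $\rho$-separated subset $(w_i)$ of $Y$ in $M_\delta$. By \eqref{eq:taylor}, $A$ is covered by the slabs
\[
\{w_i+y:\ |y|<(\kappa+2)\rho,\ |\nabla\beta(w_i)\cdot y|\le4L+(\kappa+2)^2L\}.
\]
The smaller slabs
\[
\{w_i+y:\ |y|<\rho/2,\ |\nabla\beta(w_i)\cdot y|\le L/2\}
\]
embed in $M_\delta$ and are pairwise disjoint. On them $\theta=0$ and $|\beta-3L|<L$, so they lie in $B$. By \eqref{eq:slab}, the large and the small slab at $w_i$ have comparable volumes. Summing over $i$ proves \eqref{eq:AB}.

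By Fubini's theorem,
\[
\frac1L\int_0^L\vol\{|\tilde\beta-s|\le C_2\}\,ds\le\frac{2C_2}L\vol A\le\frac{2C_2C_5}L\vol B .
\]
Now fix $L=\max(C_2,2C_2C_4C_5)$; this also fixes $\delta_d$. Then some $s\in[0,L]$ satisfies $C_4\vol\{|\tilde\beta-s|\le C_2\}\le\vol B$. For either sign, $\{\tilde b\le\pm s+C_2\}\subset\{b\le4L\}$ has finite volume. So \eqref{eq:add} gives
\begin{equation}\label{eq:B}
|(2\pi)^d\N_{\tilde b}(\pm s)-V_{\tilde b}(\pm s)|\le\vol B .
\end{equation}

For the upper sign, $\tilde b\le b$, and $\{\tilde b\le s\}$ and $B$ are disjoint subsets of $\{b\le4L\}$. Hence
\[
(2\pi)^d\N_b(0)\le(2\pi)^d\N_{\tilde b}(s)\le V_{\tilde b}(s)+\vol B\le V_b(4L).
\]
For the lower sign, $\tilde b\ge b$, and $\{b\le-4L\}$ and $B$ are disjoint subsets of $\{\tilde b\le-s\}$. Hence
\[
(2\pi)^d\N_b(0)\ge(2\pi)^d\N_{\tilde b}(-s)\ge V_{\tilde b}(-s)-\vol B\ge V_b(-4L).
\]
This completes the proof. \qed

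\subsection{Consequences and optimality}\label{sec:opt}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{eq:main}, both $(2\pi\eps)^d\N(\alpha-0)$ and $\vol\{a_0<\alpha\}$ lie between $V(\alpha-2C\eps)$ and $V(\alpha+C\eps)$. Likewise, both $(2\pi\eps)^d\N(\beta)$ and $V(\beta)$ lie between $V(\beta-C\eps)$ and $V(\beta+C\eps)$. This gives (1) and the sufficiency in (2).

For the necessity, fix $t>0$ and put $t'=C+2t$. The symbols $a\mp t'\eps$ satisfy Hypothesis \ref{hyp}, and their counting functions at $E$ are $\N(E\pm t'\eps)$. By \eqref{eq:main},
\[
(2\pi\eps)^d\bigl(\N(E+t'\eps)-\N(E-t'\eps)\bigr)\ge V(E+2t\eps)-V(E-2t\eps)\ge W_E(t\eps).
\]
So for each small $\eps$, one of the two symbols has a remainder of at least $\frac12W_E(t\eps)$.
\end{proof}

Next we show that the exponents in Theorem \ref{theo:rough} cannot be improved. Let $0<s\le2$. Let $b(z)=\dist(z,0)^s$ near $0\in M$, and let $b$ be smooth and positive elsewhere and constant outside a compact set. Then $\omega_2(b,\sqrt\eps)=O(\eps^{s/2})$. For a unit vector $u$, the probability density $(2\pi\eps)^{-d}|\skp{\psi_z^\eps}u|^2$ is at most $2(2\pi\eps)^{-d}$. So half of its mass lies outside a ball of radius $c\sqrt\eps$ about $0$, and $T_b^\eps\ge c'\eps^{s/2}$. Since $V_b(E)>0$ for all $E>0$, the lower bound in Theorem \ref{theo:rough} forces $\eta\ge c'\eps^{s/2}$.

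\section{Proof of Theorem \ref{theo:two}}\label{sec:two}

\subsection{Condition (1)}

Assume (2), and apply \eqref{eq:two} to $a-t\eps$ with $t\in\R$ fixed. Together with \eqref{eq:main} for $a$, this gives
\[
V(E+(t-C)\eps)\le V(E)+\eps\Bigl(t\nu(\Sigma)-\int_\Sigma a_1\,d\nu\Bigr)+o(\eps)\le V(E+(t+C)\eps).
\]
Subtract $V(E)$, divide by $t\eps$, let $\eps\to0$, and then let $t\to\pm\infty$. All four Dini derivatives of $V$ at $E$ equal $\nu(\Sigma)$, which is (1).

Next suppose that the Hessian has rank at least $3$ at a critical point. By the Morse lemma with parameters, there are local coordinates in which
\[
a_0=\pm(y_1^2+y_2^2)\pm y_3^2+g(y_4,\dots,y_{2d}).
\]
The critical points in this chart satisfy $y_3=0$. Integrating first in $(y_1,y_2)$ shows that the part of $\{|a_0-E|\le s\}$ with $|y_3|\le\kappa$ has volume at most $C\kappa s$. Cover the critical points in $a_0^{-1}(E)$ by finitely many such charts, use the coarea formula elsewhere, and let $\kappa\to0$. This gives (1).

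It remains to prove that (1) implies (2).

\subsection{Reduction to Lemma \ref{lem:edge}}

Let $b=b_0+\eps b_1\pm C\eps^2$, with $b_0,b_1,C$ from Lemma \ref{lem:red}. It suffices to prove \eqref{eq:two} with $\N^\eps_b$ in place of $\N$, for both signs. After multiplying symbols and energies by a positive constant, we may assume that $b^\eps(z)=\eps^{-1}b(\sqrt\eps z)$ is admissible. We apply Section \ref{sec:trace} to $b^\eps$. For $z\in M$ write $F_\eps(z,\lambda)=F(z/\sqrt\eps,\lambda/\eps)$, and define $F_\eps^\cl$ in the same way. With $R=|\nabla b(z)|/\sqrt\eps$ put
\[
\D_\eps(z,x)=R\,(F_\eps-F^\cl_\eps)(z,b(z)+\eps Rx).
\]
By Lemma \ref{lem:BE},
\begin{equation}\label{eq:dom}
|\D_\eps(z,x)|\le C\jap x^{-2}\qquad\text{if }R\ge1 .
\end{equation}

\begin{Lem}\label{lem:edge}
Let $\zeta\in\Sigma$ be non-periodic. There is a function $\D(\zeta,\cdot)$ such that $\D_\eps(z_\eps,x_\eps)\to\D(\zeta,x)$ whenever $z_\eps\to\zeta$ and $x_\eps\to x$ as $\eps\to0$. Moreover
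\[
\int\D(\zeta,x)\,dx=-\tfrac14\Delta a_0(\zeta).
\]
\end{Lem}

Assume the lemma, and let $\kappa>0$. Choose a continuous $g:M\to[0,1]$ with $\int_\Sigma(1-g)\,d\nu\le\kappa$, supported in a thin tubular neighbourhood of a compact subset of $\Sigma$. There we use coordinates $(\zeta,\mu)$ with $\zeta\in\Sigma$ and $\mu=a_0-E$, in which $dz=(1+O(\mu))\,d\nu(\zeta)\,d\mu$. Condition (1) gives $W_E(s)=2s\nu(\Sigma)+o(s)$. Subtracting the integral of $g$, we find for each fixed $t>0$
\begin{equation}\label{eq:tight}
\lim_{\eps\to0}\frac1\eps\int_{|a_0-E|\le t\eps}(1-g)\,dz=2t\int_\Sigma(1-g)\,d\nu\le2t\kappa .
\end{equation}
The sets $\{b\le E\}$ and $\{a_0\le E\}$ differ only within such a shell. Using the coordinates for the part weighted by $g$, and \eqref{eq:tight} for the rest, and then letting $\kappa\to0$, we obtain
\begin{equation}\label{eq:volb}
V_b(E)=V(E)-\eps\int_\Sigma\bigl(a_1-\tfrac14\Delta a_0\bigr)d\nu+o(\eps).
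\end{equation}

In the original variables, \eqref{eq:trace} and $n=1+O(\delta)$ give
\[
(2\pi\eps)^d\N_b^\eps(E)=V_b(E)+\int_M(F_\eps-F_\eps^\cl)(z,E)\,dz+O(\eps^{3/2}).
\]
Split the integral using $g$ and $1-g$. By Proposition \ref{prop:local}, the uniform continuity of $g$, and \eqref{eq:tight}, the part with $1-g$ is at most $C\kappa\eps+o(\eps)$ in absolute value. Here $C$ is independent of $g$.

In the part with $g$, substitute $\mu=-\sqrt\eps\,|\nabla a_0(\zeta)|\,x$. Then
\[
(F_\eps-F^\cl_\eps)(z,E)=R^{-1}\D_\eps(z,x_\eps),\qquad x_\eps=\frac{E-b(z)}{\eps R}.
\]
For fixed $(\zeta,x)$ we have $z\to\zeta$, $x_\eps\to x$ and $(\eps R)^{-1}|d\mu/dx|\to1$. Also $\jap{x_\eps}\ge c\jap x$ on the support of $g$. Almost every $\zeta$ is non-periodic, so \eqref{eq:dom}, Lemma \ref{lem:edge} and dominated convergence give
\[
\frac1\eps\int_Mg(z)(F_\eps-F^\cl_\eps)(z,E)\,dz\longrightarrow-\frac14\int_\Sigma g\,\Delta a_0\,d\nu .
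\]
Let $\kappa\to0$ and add \eqref{eq:volb}. The terms containing $\Delta a_0$ cancel, and \eqref{eq:two} follows.

\subsection{Proof of Lemma \ref{lem:edge}}

We use the notation of Lemma \ref{lem:char} for the symbol $b^\eps$ at the point $z=z_\eps/\sqrt\eps$, and subtract the constant $b^\eps(z)$. Note that $R\asymp\eps^{-1/2}$. The direction of $\nabla b^\eps(z)$ converges to that of $\nabla a_0(\zeta)$. The remainder $q_z$ converges locally uniformly to $q(y)=\frac12\nabla^2a_0(\zeta)(y,y)$, subject to the bound \eqref{eq:taylor}. Put
\[
h_\eps(\tau)=R\bigl(f_z(\tau)-e^{-\tau^2/4}\bigr).
\]

Fix $\tau$. By \eqref{eq:duh}, $\|u(s)-ru_0(s)\|=O(1/R)$ for bounded $s$. By \eqref{eq:poisson}, $r$ preserves inner products of packets up to $O(\delta^N)$. Pairing \eqref{eq:duh} with $\psi_z$ therefore gives
\[
h_\eps(\tau)=-i\int_0^\tau\skp{u_0(s-\tau)}{Qu_0(s)}\,ds+o(1).
\]
After a unitary phase space translation that moves $z$ to $0$, the integral depends only on $q_z$ and on the direction of the gradient. So $h_\eps$ converges pointwise to a function $h$ that depends only on $\zeta$. By Lemma \ref{lem:char}, $h$ is a Schwartz function with $h(0)=0$, and $|h_\eps(\tau)|\le C|\tau|\jap\tau^{-3}$ for $|\tau|\le R/2$.

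Fix $t_0\ge1$. Since $\zeta$ is non-periodic and the flow of $b$ converges to that of $b_0$, we have $|\Phi_tz-z|_\delta\ge c/\sqrt\eps$ for $\frac12\le|t|\le t_0$ and small $\eps$. Lemma \ref{lem:prop} then gives $h_\eps(\tau)=O(R^{-1})$ for $R/2\le|\tau|\le t_0R$. Altogether,
\begin{equation}\label{eq:L1}
\int_{|\tau|\le t_0R}\frac{|h_\eps(\tau)-h(\tau)|}{|\tau|}\,d\tau\longrightarrow0 .
\end{equation}

Esseen's smoothing inequality \cite{Ess} states the following. Let $F_1$ be a probability distribution function. Let $F_2$ be a real $C^1$ function with the same limits at $\pm\infty$ and with $F_2'\in L^1\cap L^\infty$. If $f_1,f_2$ are the Fourier transforms of $dF_1,dF_2$, then for all $\Lambda>0$
\[
\|F_1-F_2\|_\infty\le C\int_{-\Lambda}^\Lambda\frac{|f_1-f_2|}{|\tau|}\,d\tau+\frac{C\|F_2'\|_\infty}\Lambda .
\]
Let $H$ be the real Schwartz function with $\int e^{-i\tau x}H'(x)\,dx=h(\tau)$. Apply the inequality with $F_1(x)=F(z,Rx)$, $F_2=\G+H/R$ and $\Lambda=t_0R$. By \eqref{eq:L1},
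\[
\limsup_{\eps\to0}\|R(F_1-\G)-H\|_\infty\le C/t_0 .
\]
As $t_0$ is arbitrary, $R(F_1-\G)\to H$ uniformly.

For the classical term, write $y=(y_1,y')$ and substitute $y_1=x_\eps+s/R$ in \eqref{eq:cl}. Dominated convergence applies on each ball $|y|\le j$. The outer annuli are uniformly small by the proof of Lemma \ref{lem:BE}. Hence
\[
R\bigl(F^\cl(z,Rx_\eps)-\G(x_\eps)\bigr)\longrightarrow-\int G(x,y')\,q(x,y')\,dy' .
\]
This proves that $\D(\zeta,x)$ exists.

Finally, $\int\D_\eps(z_\eps,x)\,dx$ is the mean of the distribution $F^\cl(z,\cdot)$ minus the mean of $F(z,\cdot)$. By \eqref{eq:basic} and \eqref{eq:poisson}, this difference equals
\[
\int G(y)q_z(y)\,dy-\int e^{-|y|^2/2}q_z(y)\,\bar dy+o(1)\longrightarrow\tfrac14\Delta a_0(\zeta)-\tfrac12\Delta a_0(\zeta).
\]
By \eqref{eq:dom} we may pass to the limit under the integral over $x$. \qed

\appendix
\section{A Tauberian lemma with weights}

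The following is the standard smoothing argument \cite{Ess,Hor}, carried out with polynomial weights.

\begin{Lem}\label{lem:taub}
Let $R\ge1$. Let $\mu$ be a compactly supported probability measure on $\R$, with distribution function $F$ and Fourier transform $f(\tau)=\int e^{-i\tau x}d\mu(x)$. Suppose that
\[
\bigl|\partial_\tau^k\bigl(f(\tau)-e^{-\tau^2/4}\bigr)\bigr|\le AR^{-1}\jap\tau^{-2}\qquad(|\tau|\le R/2,\ 0\le k\le N+1).
\]
Then $|F(x)-\G(x)|\le C_{A,N}R^{-1}\jap x^{-N}$.
\end{Lem}

\begin{proof}
Choose a Schwartz function $\chi\ge0$ of integral $1$ that is positive on $[-1,1]$ and whose Fourier transform $\hat\chi$ is supported in $(-\frac12,\frac12)$. Put $\chi_R(x)=R\chi(Rx)$. The Fourier transform of $(F-\G)*\chi_R$ is
\[
\frac{f(\tau)-e^{-\tau^2/4}}{i\tau}\,\hat\chi(\tau/R).
\]
The numerator vanishes at $0$, so the derivatives of this function up to order $N$ are $O(R^{-1}\jap\tau^{-2})$. Hence
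\begin{equation}\label{eq:smooth}
|(F-\G)*\chi_R(x)|\le CR^{-1}\jap x^{-N}.
\end{equation}
In the same way $\mu*\chi_R(x)\le C\jap x^{-N}$. By positivity, $\mu([x-1/R,x+1/R])\le CR^{-1}\jap x^{-N}$. Covering $[x-|y|,x+|y|]$ by such intervals gives
\[
|F(x)-F(x-y)|\le C(R^{-1}+|y|)\jap y^N\jap x^{-N}.
\]
Integrating against $\chi_R(y)$ yields $|F-F*\chi_R|(x)\le CR^{-1}\jap x^{-N}$. The same estimate holds for $\G$. Combining the two with \eqref{eq:smooth} proves the lemma.
\end{proof}

\end{document}
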